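\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\us}{\underline s}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title[Optimal Smoothing for the Zakharov System]{Optimal Smoothing and Global Solutions for the Zakharov System on the Torus}
\author{Claude}
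\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic Zakharov system in one space dimension. For every value of the dispersion coefficient we find the exact set of Sobolev indices for which the flow is analytic, and we show that the solutions are global on all of this set. For each such pair of indices we determine the largest number of derivatives gained by the nonlinear part of the solution, and we prove that this gain is attained. The nonlinear part grows at most polynomially in time when the Schr\"odinger data have positive regularity, and an example shows that this condition cannot be dropped in general. In particular, we remove the growth hypothesis and the endpoint restrictions from the smoothing theorems of Erdo\u{g}an and Tzirakis.
\end{abstract}

\maketitle

\section{Introduction}
Zakharov's model \cite{vz} for Langmuir waves couples a complex field $u$ to a real field $n$. On $\T=\R/2\pi\Z$ it reads
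\begin{equation}\label{eq:zak}
\left\{
\begin{array}{l}
iu_t+\alpha u_{xx}=nu,\\
n_{tt}-n_{xx}=(|u|^2)_{xx},\\
(u,n,n_t)|_{t=0}\in H^{s_0}(\T)\times H^{s_1}(\T)\times H^{s_1-1}(\T),
\end{array}
\right.
\end{equation}
with $\alpha>0$. The mass $\|u\|_{L^2}^2$ and the energy are conserved, and together they bound the solution when $(s_0,s_1)=(1,0)$. We call $\alpha$ \emph{resonant} if $\frac1\alpha\in\N$, and \emph{nonresonant} otherwise.

The periodic Cauchy problem was first treated by Bourgain \cite{jbz}. Takaoka \cite{ht} proved local well-posedness for the \emph{admissible} pairs, namely those with $s_1\le s_0\le s_1+1$ and
$$
-\tfrac12\le s_1\le 2s_0-\tfrac12\ \text{ (nonresonant case)},\qquad 0\le s_1\le 2s_0-1\ \text{ (resonant case)}.
$$
Kishimoto studied higher dimensional tori \cite{k1} and unconditional uniqueness \cite{k3}. Below the energy space, Compaan \cite{com} obtained global solutions for $\alpha=1$, $s_0>\frac12$, $s_1=0$, and also for certain Fourier--Lebesgue wave data. On $\T^2$, under a mass condition, Wang \cite{wang} recently reached the range $s_0>\frac12$, $s_1=0$, improving on \cite{k2}. Both papers leave out $s_0=\frac12$. On the line, global well-posedness at $(0,-\frac12)$ is due to Colliander, Holmer and Tzirakis \cite{cht}. On $\R^d$ the local theory has been carried beyond the strip $s_1\le s_0\le s_1+1$, see \cite{bghn,chn,san}.

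Our starting point is the paper \cite{et} of Erdo\u{g}an and Tzirakis. For admissible pairs they showed that the solution differs from the linear evolution by a smoother function, whose norm grows polynomially. Their theorems assume a polynomial bound on the solution itself, which they verify for $s_0\ge1$, $s_1\ge0$. They also lose the endpoint on the line $s_0=s_1+1$, which contains the energy space (for resonant $\alpha$, on the part $s_1\geq1$ of this line).

Here we prove the smoothing estimates with all endpoints, with no growth hypothesis, and on a larger set of indices (Theorem~\ref{thm:main}). This includes global well-posedness at the lowest pairs, $(\frac12,0)$ for resonant and $(0,-\frac12)$ for nonresonant $\alpha$. We then show that the smoothing exponents are optimal, and that the flow is not $C^3$ outside our set of indices (Theorem~\ref{thm:opt}). We do not consider the dissipative system, which is the subject of the second part of \cite{et}.

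As in \cite{bit,et}, we differentiate by parts once. We replace the $X^{s,b}$ spaces by the modulus of continuity in time of each Fourier coefficient, which lets us reach the endpoints. For $s_0>s_1+1$ we also split off the part of $u$ that is driven by high frequency waves, in the spirit of \cite{bghn,chn}. The growth bound rests on an almost conservation law with a correction term, as in the $I$-method \cite{ckstt,k2}. Our modified energy is built from the resolvent of $-\alpha\partial_x^2+n$ instead of a Fourier multiplier. This choice was suggested by the use of resolvents for integrable equations in \cite{kvz}. For $s_0=0$ we use the iteration of \cite{cht}.

\subsection{Notation}
We write $A\les B$ for $A\le CB$, and $A\sim B$ for $A\les B\les A$. Constants may depend on $\alpha$ and on the Sobolev indices. The letters $C$ and $c$ stand for large and small constants, also in exponents. We put $\la\cdot\ra=1+|\cdot|$, identify $f=\sum f_ke^{ikx}$ with the sequence $(f_k)$, and set $\|f\|_{H^\gamma}=\|\la k\ra^\gamma f_k\|_{\ell^2}$ and $\la f,g\ra=\sum f_k\ol{g_k}$. Inequalities and minima of pairs $s=(s_0,s_1)$ are taken coordinatewise. Given frequencies $k,l,m$, we always write
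$$
j=k-l,\quad y=k+l,\quad K=\la k\ra,\quad M=\la m\ra,\quad P=\la k\ra+\la l\ra.
$$
Finally, $\theta=\max(0,-s_1)$.

\section{Statement of Results}
\subsection{Smoothing Estimates}
As in \cite{et}, we take $n$ and $n_t$ to have mean zero. This is achieved by subtracting the mean of $n$ and multiplying $u$ by a phase depending only on $t$. The real functions $n^\pm=\frac12(n\mp\partial_x^{-1}n_t)$ then satisfy
\begin{equation}\label{eq:zak1}
iu_t+\alpha u_{xx}=(n^++n^-)u,\qquad (\partial_t\pm\partial_x)n^\pm=\mp\tfrac12\partial_x|u|^2 .
\end{equation}
The wave variables of \cite{et} are obtained by regrouping the positive and negative frequencies of $2n^\pm$, so the two formulations are equivalent. Let $\cH^s=H^{s_0}\times H^{s_1}\times H^{s_1}$, with real mean-zero wave components and with the sum of the three norms. The nonlinear part of a solution is
$$
\cN(t)=\big(u(t)-e^{i\alpha t\partial_x^2}u_0,\ n^+(t)-n_0^+(\cdot-t),\ n^-(t)-n_0^-(\cdot+t)\big).
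$$

\begin{defin}
For $s\in\R^2$ define $a=a(s)=(a_0,a_1)$ by
$$
a_0=\min(1,\,2s_0,\,1+2s_1,\,2+s_1-s_0),\quad a_1=\min(1,\,2s_0,\,2s_0-s_1,\,1+s_0-s_1)
$$
if $\frac1\alpha\notin\N$, and by
$$
a_0=\min(1,\,s_1,\,2+s_1-s_0),\quad a_1=\min(1,\,2s_0-s_1-1,\,1+s_0-s_1)
$$
if $\frac1\alpha\in\N$. Let $\Omega_\alpha=\{s: a_0\ge0,\ a_1\ge0\}$.
\end{defin}

The least element of $\Omega_\alpha$ is $\us=(0,-\frac12)$ in the nonresonant case and $\us=(\frac12,0)$ in the resonant case. For large indices $\Omega_\alpha$ is the strip $s_1-1\le s_0\le s_1+2$. It contains all admissible pairs. For those pairs the last entry of each minimum is redundant, and $a_0,a_1$ are the exponents of \cite{et}.

\begin{theorem}\label{thm:main}
Let $\alpha>0$ and $s\in\Omega_\alpha$. The system \eqref{eq:zak1} is globally well-posed in $\cH^s$, the solution depends real analytically on the data, and
$$
\cN\in C\big(\R;H^{s_0+a_0}\times H^{s_1+a_1}\times H^{s_1+a_1}\big).
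$$
If $s_0>0$, which always holds for resonant $\alpha$, then
\begin{equation}\label{growth}
\|\cN(t)\|_{\cH^{s+a}}\le C\la t\ra^\beta ,
\end{equation}
where $\beta=\beta(s)$, and $C$ depends on $\alpha$, $s$ and the $\cH^s$ norm of the data. If $s=(0,-\frac12)$, the norm of the solution is $O(\exp(C\|u_0\|_{L^2}^2|t|))$.
\end{theorem}

The solutions are unique in the space of Proposition~\ref{prop:local} below. They are limits of smooth solutions, so they agree with Takaoka's for admissible pairs.

\begin{corollary}
If $s\in\Omega_\alpha$ and $s_0>0$, the $\cH^s$ norm of every solution grows at most polynomially. If $\frac1\alpha\notin\N$ and the data have finite energy, then $\|\cN(t)\|_{H^2\times H^1\times H^1}\le C\la t\ra$.
\end{corollary}
\begin{proof}
The first claim follows from \eqref{growth}. For the second, the $\cH^{(1,0)}$ norm stays bounded, so we may add up the local estimate \eqref{local} over $O(\la t\ra)$ intervals of a fixed length.
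\end{proof}

\subsection{Optimality}
\begin{theorem}\label{thm:opt}
a) Let $s\in\Omega_\alpha$ and $T>0$. For a residual set of data in some ball about the origin of $\cH^s$, and for every $\epsilon>0$, the first component of $\cN$ is not in $L^\infty([0,T];H^{s_0+a_0+\epsilon})$ and the second is not in $L^\infty([0,T];H^{s_1+a_1+\epsilon})$.

b) Let $s\notin\Omega_\alpha$ and $T>0$. The flow on smooth data has no $C^3$ extension from a neighborhood of the origin of $\cH^s$ to $C([0,T];\cH^s)$.

c) Let $\alpha=2$, $s_0=0$ and $-\frac12<s_1<0$. There are $A,c>0$ such that for every $t>0$ some solution with data of $\cH^s$ norm at most $A$ has $\cH^s$ norm at least $ce^{t/3}$ at time $t$.
\end{theorem}

By part c), the condition $s_0>0$ cannot be omitted in \eqref{growth}. The only admissible pair with $s_0=0$ is $(0,-\frac12)$, where $a=(0,0)$ and there is no smoothing. We do not decide whether the exponential bound can be improved there. Part b) does not exclude a merely continuous flow outside $\Omega_\alpha$.

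\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
By time reversal we consider $t\ge0$. For $\sigma=\pm1$ put $v_k=e^{i\alpha k^2t}u_k$ and $w_j^\sigma=e^{i\sigma jt}n_j^\sigma$. Then \eqref{eq:zak1} becomes
\begin{equation}\label{eq:vw}
i\dot v_k=\sum_{\sigma,l}e^{it\Phi_\sigma(k,l)}w^\sigma_{j}v_l,\qquad
i\dot w^\sigma_j=\frac{\sigma j}2\sum_{k-l=j}e^{-it\Phi_\sigma(k,l)}v_k\ol{v_l},
\end{equation}
where $\Phi_\sigma(k,l)=j(\alpha y-\sigma)$. There are no terms with $j=0$. A term is \emph{resonant} if $\alpha y=\sigma$, which requires $\frac1\alpha\in\N$. For all other terms $|\Phi_\sigma|\sim\la j\ra\la y\ra$. We write $z=(v,w^+,w^-)$ and $\wt z=z-z(0)$, so that $\wt z(t)$ and $\cN(t)$ have the same Sobolev norms. We omit $\sigma$, and sums over $\sigma$, when they play no role.

Let $I=[0,T]$ with $T\le1$. For $\varphi\in C(I)$ let $\|\varphi\|$ be the supremum norm, and set
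$$
\omega(\varphi,\delta)=\sup_{|t-t'|\le\delta}|\varphi(t)-\varphi(t')|,\quad
[\varphi]^2=\int_0^\infty\omega(\varphi,\tfrac1\xi)^2d\xi,\quad
\|\varphi\|_I=\|\varphi\|+T^{\frac12}[\varphi].
$$
By monotonicity $\omega(\varphi,\delta)\le\delta^{1/2}[\varphi]$, and $\|\varphi\psi\|_I\le\|\varphi\|_I\|\psi\|_I$. For a sequence of functions let
$$
\|v\|_{S^\gamma}=\big\|\,\|v_k\|\,\big\|_{H^\gamma},\qquad \|v\|_{X^\gamma}=\big\|\,\|v_k\|_I\big\|_{H^\gamma}.
$$
Dominated convergence gives $S^\gamma\subset C(I;H^\gamma)$. For a pair $s$ we define the norms $S^s$ and $X^s$ of $z$ as for $\cH^s$, and we put $[z]_\gamma=\|[v_k]\|_{H^\gamma}+\|[w_j]\|_{H^{\gamma-1/2}}$. All estimates below are invariant under translation of $I$.

Divide $\Z^2$ into the $k$-, $l$-, $j$- and $y$-\emph{regions}, according to which of $\la k\ra,\la l\ra,\la j\ra,\la y\ra$ is smallest. The other three are then comparable to $P$. We call a kernel $\cK(k,l)\ge0$ \emph{good} on a region if, summing over that region,
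$$
\sum\cK(k,l)|f_k||g_j||h_l|\les\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2}.
$$
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:tech}
a) For every interval $J\subset I$ and every $\Psi\in\R$,
$$
\Big|\int_Je^{it\Psi}\varphi\,dt\Big|\les\min(|J|,|\Psi|^{-1})\|\varphi\|+|J|\,\omega(\varphi,|\Psi|^{-1}).
$$
b) A kernel is good on a region if, on each dyadic block $P\sim2^i$, it is bounded by a function of the small variable with $\ell^2$ norm $O(1)$. In particular, let
$$
\cK=P^{-q_0}\la k\ra^{-q_k}\la l\ra^{-q_l}\la j\ra^{-q_j}\la y\ra^{-q_y},\qquad p=q_0+q_k+q_l+q_j+q_y .
$$
For $e\in\{k,l,j,y\}$, this kernel is good on the $e$-region if $p\ge\max(q_e,\frac12)$ and $(p,q_e)\ne(\frac12,\frac12)$.

\noindent
c) $\sum_m\la\alpha m^2+c_1m+c_2\ra^{-1}\les1$, uniformly in $c_1,c_2\in\R$.
\end{lemma}

Part b) contains the product rule
\begin{equation}\label{prod}
\|f*g\|_{H^{\gamma'}}\les\|f\|_{H^{\gamma'}}\|g\|_{H^\gamma},\qquad \gamma>\tfrac12,\quad \gamma\ge|\gamma'|.
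\end{equation}

We need a local theory with a precise time of existence.

\begin{prop}\label{prop:local}
Let $R\geq1+\|z(0)\|_{\cH^{\us}}$ and $T\le cR^{-2}$. The integral form of \eqref{eq:vw} has a unique solution in $X^{\us}$. It depends analytically on the data, and $\|v\|_{X^0}\le2\|u_0\|_{H^0}$. Let $s=(\gamma,\gamma-\frac12)\ge\us$, or let $\alpha$ be nonresonant and $s=(\gamma,-\frac12)$ with $0\le\gamma<\frac12$. If $c=c(s)$ is small, then
$$
\|z\|_{X^s}\le2\|z(0)\|_{\cH^s},\qquad\|\wt z\|_{X^s}\les T^{\frac12}R\|z(0)\|_{\cH^s}.
$$
For nonresonant $\alpha$ we also have
\begin{equation}\label{wavestep}
\|\wt w\|_{X^{-1/2}}\les T^{\frac12}\|u_0\|_{L^2}^2.
\end{equation}
\end{prop}

Thus smooth data give smooth solutions for as long as the $\cH^{\us}$ norm stays bounded. We prove all further estimates for smooth solutions. They pass to the limit by Fatou's lemma.

To each nonresonant term of \eqref{eq:vw} we apply the identity
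$$
-i\int_0^te^{i\tau\Phi}\varphi\,d\tau=-\Big[\frac{e^{i\tau\Phi}\varphi}{\Phi}\Big]_0^t+\frac1\Phi\int_0^te^{i\tau\Phi}\dot\varphi\,d\tau,
$$
and we express $\dot\varphi$ by \eqref{eq:vw}. If the derivative falls on $v_l$, the new phase is
$$
\Psi=\Phi_\sigma(k,l)+\Phi_{\sigma'}(l,m)=\alpha(k^2-m^2)-\sigma j-\sigma'(l-m).
$$
If it falls on $w_j^\sigma$, the new phase is $\Phi_\sigma(k,l)-\Phi_\sigma(m,m')=2\alpha j(k-m)$, where $m-m'=j$. This does not depend on $\sigma$, so we may first add the coefficients $\frac{\sigma}{2(\alpha y-\sigma)}$. Their sum is $(\alpha^2y^2-1)^{-1}$ if $\alpha|y|\neq1$, and it is $O(\la y\ra^{-2})$ in all cases. We obtain
\begin{equation}\label{nf}
\begin{split}
\|\wt v_k\|&\les\rho_1(k)+B_1(k)+R_1(k)+R_2(k),\\
\|\wt w_j\|&\les\rho_2(j)+B_2(j)+R_3(j)+R_3(-j),
\end{split}
\end{equation}
where
\begin{gather*}
\rho_1(k)=T\sum_{l:\,\alpha|y|=1}\|w_j\|\|v_l\|,\qquad
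\rho_2(j)=T|j|\sum_{k-l=j,\ \alpha|y|=1}\|v_k\|\|v_l\|,\\
B_1(k)=\sum_l\frac{\|w_j\|\|v_l\|}{\la j\ra\la y\ra},\qquad
B_2(j)=\sum_{k-l=j}\frac{\|v_k\|\|v_l\|}{\la y\ra},\\
R_1(k)=\sum_l\sum_{m-m'=j}\frac1{\la y\ra^{2}}\Big\|\int_0^te^{2i\alpha j(k-m)\tau}v_m\ol{v_{m'}}v_l\,d\tau\Big\|,\\
R_2(k)=\sum_{l,m}\frac1{\la j\ra\la y\ra}\Big\|\int_0^te^{i\tau\Psi}w^\sigma_jw^{\sigma'}_{l-m}v_m\,d\tau\Big\|,\\
R_3(j)=\sum_{k-l=j}\sum_m\frac1{\la y\ra}\Big\|\int_0^te^{i\tau\Psi}\ol{v_k}\,w^{\sigma'}_{l-m}v_m\,d\tau\Big\|.
\end{gather*}

\begin{lemma}\label{lem:quad}
Let $s\ge(0,-\frac12)$, $r=\min(s_0+1-\theta,s_1+2)$ and $r'=\min(2s_0,s_0+1)$. Then
\begin{align*}
T^{-1}\|\rho_1\|_{H^{s_0+s_1}}+\|B_1\|_{H^r}&\les\|w\|_{S^{s_1}}\|v\|_{S^{s_0}},\\
T^{-1}\|\rho_2\|_{H^{2s_0-1}}+\|B_2\|_{H^{r'}}&\les\|v\|_{S^{s_0}}^2.
\end{align*}
\end{lemma}
\begin{proof}
The sums $\rho_i$ have at most two terms, in which $\la k\ra\sim\la l\ra\sim\la j\ra$. By duality, the bounds for $B_i$ say that the kernels
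$$
\la k\ra^r\la j\ra^{-1-s_1}\la y\ra^{-1}\la l\ra^{-s_0}\quad\text{and}\quad\la j\ra^{r'}\la y\ra^{-1}\la k\ra^{-s_0}\la l\ra^{-s_0}
$$
are good. For the first, $p=2+s_0+s_1-r\ge\max(1,1+s_1,s_0)$. For the second, $p=1+2s_0-r'\ge\max(1,s_0)$.
\end{proof}

\begin{prop}\label{prop:cubic}
Let $s\ge\us$, $\varsigma=\min(s_0,s_1+\frac12,\frac12)$, and
$$
r_0=\min(s_0+1-2\theta,\,3s_0,\,s_1+2),\qquad r_1=\min(s_1+1,\,2s_0-\theta,\,s_0+1).
$$
For smooth solutions on $I$,
\begin{equation}\label{cubic}
\|R_1\|_{H^{r_0}}+\|R_2\|_{H^{r_0}}+\|R_3\|_{H^{r_1}}\les(1+\|z\|_{S^s}+[z]_\varsigma)^C.
\end{equation}
Moreover, put $\varepsilon_k=T+\la k\ra^{-1/8}$ and $Z_0=1+\|z\|_{S^{s'}}+[z]_0$, where $s'=(0,-\frac12)$ if $s_0\le\frac12$ and $s'=(\frac12,-\frac12)$ otherwise. For $s\in\Omega_\alpha$,
\begin{align}
\|R_2/\varepsilon\|_{H^{s_0}}&\les Z_0^C(1+\|v\|_{S^{s_0}})\quad\text{ if }s_1=-\tfrac12,\label{edge1}\\
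\|R_3/\varepsilon\|_{H^{s_1}}&\les Z_0^C(1+\|w\|_{S^{s_1}})\quad\text{if }s_0=0.\label{edge2}
\end{align}
\end{prop}

\begin{prop}\label{prop:growth}
Let $s\in\Omega_\alpha$, $s_0>0$ and $s_1=\us_1$. Smooth solutions are global, and $\|z(t)\|_{\cH^s}\le C(\|z(0)\|_{\cH^s})\la t\ra^{\beta(s)}$.
\end{prop}

The three propositions are proved in Sections~\ref{sec:local}--\ref{sec:growth}. We now deduce the theorem from them.

\smallskip\noindent
\emph{Step 1: the local estimate.} This step does not use Proposition~\ref{prop:growth}. For $s\in\Omega_\alpha$ let $s^*=(\min(s_0,\frac12),\us_1)$. We claim that if $Z\ge2+\|z(0)\|_{\cH^{s^*}}$ and $T=Z^{-C_1}$, with $C_1=C_1(s)$ large, then
\begin{equation}\label{local}
\|\wt z\|_{S^{s+a}}\les(Z+\|z(0)\|_{\cH^s})^C.
\end{equation}
Here we may assume that $Z$ exceeds a large constant. Proposition~\ref{prop:local} bounds $[z]_\varsigma$. The pair $s+a$ equals $(r_0,r_1)$ in the nonresonant case, and it is the minimum of $(r_0,r_1)$ and $(s_0+s_1,2s_0-1)$ in the resonant case. So by \eqref{nf}, Lemma~\ref{lem:quad} and \eqref{cubic}, it suffices to bound $\|z\|_{S^s}$ by the right side of \eqref{local}.

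Let $\alpha$ be nonresonant and $s_1=-\frac12$. Proposition~\ref{prop:local} covers $s_0<\frac12$. We treat $s_0=\frac12$ and then $s_0>\frac12$ as follows. Put $V=\|v\|_{S^{s_0}}$. By \eqref{cubic} at $(\frac14,-\frac12)$, respectively at $(\frac12,-\frac12)$, we have $\|R_1\|_{H^{s_0}}\le Z^C$. Lemma~\ref{lem:quad} and interpolation give, for $0<\eta<1$,
\begin{equation}\label{B1int}
\|B_1\|_{H^{s_0}}\les Z\|v\|_{S^{s_0-1/2}}\les\eta V+(Z/\eta)^C.
\end{equation}
By \eqref{edge1}, the part $|k|\ge T^{-8}$ of $R_2$ has norm $\les TZ^C(1+V)$, with $C$ independent of $C_1$. The rest has norm at most $(Z/T)^C$, by \eqref{cubic} at $\us$. Absorbing the small multiples of $V$, we get
\begin{equation}\label{absorb}
\|v\|_{S^{s_0}}\le2\|u_0\|_{H^{s_0}}+Z^C.
\end{equation}
If $s_0=0$ we argue in the same way for $w$, using \eqref{edge2} and $\|B_2\|_{H^0}\les Z^2$. If $\alpha$ is resonant and $s_1=0$, we absorb $\|\rho_1\|_{H^{s_0}}\les TZ\|v\|_{S^{s_0}}$. The terms $B_1,R_1,R_2$ are bounded in $H^{s_0}$ by the norms at $(\max(s_0-1,\frac12),0)$, so two rounds cover $\frac12\le s_0\le2$.

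In the remaining case $s_0>\us_0$ and $s_1>\us_1$. Define
\begin{equation}\label{chain}
s^{(0)}=(\min(s_0,1),\us_1),\qquad s^{(i+1)}=\min\big(s,\,s^{(i)}+a(s^{(i)})\big).
\end{equation}
The map $s\mapsto s+a(s)$ is monotone, so these pairs increase and lie in $\Omega_\alpha$. We have $s_1^{(1)}>\us_1$. Hence for $i\ge1$, $a_0(s^{(i)})\ge c$ if $s_0^{(i)}-s_1^{(i)}\le1$, and $a_1(s^{(i)})\ge c$ otherwise. Thus one coordinate reaches its final value in finitely many steps. Since $s\in\Omega_\alpha$, the other then increases by a fixed amount at each step until $s^{(i)}=s$. The estimate \eqref{local} at $s^{(i)}$ bounds $z$ in $S^{s^{(i+1)}}$, so the claim follows by induction.

\smallskip\noindent
\emph{Step 2: analyticity.} The proofs of Propositions~\ref{prop:local} and~\ref{prop:cubic}, and Step 1, use no conservation law. They apply without change to the complexified system, in which $n^\pm$ are complex and $\ol u$ is an independent unknown. Hence $z(0)\mapsto\wt z$ is bounded from a complex ball to $S^{s+a}$. Each $\wt v_k(t)$ and $\wt w_j(t)$ is holomorphic by Proposition~\ref{prop:local}. A bounded map that is holomorphic against a separating family of functionals is holomorphic. So $z(0)\mapsto\wt z\in S^{s+a}$ is analytic.

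\smallskip\noindent
\emph{Step 3: iteration.} The time step in \eqref{local} depends only on the $\cH^{s^*}$ norm. If $s_0>0$, Proposition~\ref{prop:growth} bounds this norm. If $s_0=0$, let $R=1+\|z\|_{\cH^{\us}}$. By conservation of mass and \eqref{wavestep}, a step of length $T=cR^{-2}$ increases $R$ by at most $CTR\|u_0\|_{L^2}^2$. Therefore $R(t)\les R(0)\exp(C\|u_0\|_{L^2}^2t)$. In both cases we can iterate Steps 1 and 2 over any bounded interval. This proves everything except \eqref{growth}.

Suppose that $\|z(t)\|_{\cH^s}$ grows polynomially. Then $[0,t]$ is covered by polynomially many steps, and adding \eqref{local} over them gives \eqref{growth} at $s$. Proposition~\ref{prop:growth} supplies the assumption when $s_1=\us_1$. Induction along \eqref{chain} supplies it for every other $s\in\Omega_\alpha$ with $s_0>0$. \qed

\section{Proof of Proposition~\ref{prop:local}}\label{sec:local}
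Let $Q_1(w,v)$ and $Q_2(v,v')$ be the bilinear operators obtained by integrating the nonresonant terms of \eqref{eq:vw} over $[0,t]$. We prove that for $0\le\gamma<\frac12$
\begin{equation}\label{bil}
\|Q_1\|_{X^\gamma}\les T^{\frac12}\|w\|_{X^{-1/2}}\|v\|_{X^\gamma},\qquad
\|Q_2\|_{X^{-1/2}}\les T^{\frac12}\|v\|_{X^0}\|v'\|_{X^0},
\end{equation}
even if each term is multiplied by a bounded coefficient.

Let $U=\int_0^te^{i\tau\Phi}\varphi\,d\tau$. Since $U(0)=0$ we have $\|U\|_I\le2T^{1/2}[U]$. Lemma~\ref{lem:tech}a) gives
\begin{equation}\label{mod}
\omega(U,\tfrac1\xi)\les\frac{\|\varphi\|}{\xi+|\Phi|}+\min(\tfrac1\xi,T)\,\omega(\varphi,|\Phi|^{-1}).
\end{equation}
Taking the $L^2$ norm in $\xi$,
\begin{equation}\label{single}
[U]\les|\Phi|^{-\frac12}\|\varphi\|_I.
\end{equation}
Outside the $y$-region we use \eqref{single} term by term. The resulting kernels are $P^{-1/2}(\la k\ra/\la l\ra)^\gamma$ and $P^{-1/2}$, and both are good.

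In the $y$-region, after removing the weights, both operators have the form
$$
U_e=\sum_yO(P^{\frac12})\int_0^te^{\pm i\tau\Phi}\varphi_{e'}\psi_{e''}\,d\tau,\qquad\varphi,\psi\in X^0.
$$
Here $(e,e',e'')$ is a permutation of $(k,l,j)$, all three have size $P$, and $|\Phi|\sim P\la y\ra$. Apply \eqref{mod} to each term. By Hilbert's inequality,
$$
\int_0^\infty\Big(\sum_y\frac{\la e\ra^{1/2}\|\varphi_{e'}\|\|\psi_{e''}\|}{\xi+\la e\ra\la y\ra}\Big)^2d\xi\les\sum_y\|\varphi_{e'}\|^2\|\psi_{e''}\|^2,
$$
and the sum of this over $e$ is at most $\|\varphi\|_{S^0}^2\|\psi\|_{S^0}^2$. The second term of \eqref{mod} contributes $T^{1/2}\Gamma_e$ to $[U_e]$, together with a symmetric expression, where
$$
\Gamma_e=\sum_y\la e'\ra^{\frac12}\,\omega\Big(\varphi_{e'},\frac{C}{\la e'\ra\la y\ra}\Big)\|\psi_{e''}\|.
$$
For fixed $e'$, monotonicity gives $\sum_y\la e'\ra\,\omega(\varphi_{e'},\frac C{\la e'\ra\la y\ra})^2\les[\varphi_{e'}]^2$. Hence for $\|h\|_{\ell^2}=1$,
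$$
\sum_e|h_e|\Gamma_e\les\sum_{e'}[\varphi_{e'}]\Big(\sum_y|h_e|^2\|\psi_{e''}\|^2\Big)^{\frac12}\les T^{-\frac12}\|\varphi\|_{X^0}\|\psi\|_{S^0}.
$$
This proves \eqref{bil}.

Inserting the bounded coefficients $\la e\ra^\gamma/(\la e'\ra^\gamma+\la e''\ra^\gamma)$, we see that for $s=(\gamma,\gamma-\frac12)$, $\gamma\geq0$, the $X^s$ norm of $(Q_1,Q_2)$ is $\les T^{1/2}\|z\|_{X^{(0,-1/2)}}\|z\|_{X^s}$. For the resonant terms we use $\|\int_0^t\varphi\|_I\les T\|\varphi\|$. Their contributions to $\|\wt v\|_{X^\gamma}$ and $\|\wt w\|_{X^{\gamma-1/2}}$ are
$$
\les T\|w\|_{S^0}\|v\|_{S^\gamma}\qquad\text{and}\qquad\les T\|v\|_{S^{1/2}}\|v\|_{S^\gamma}.
$$
So for $T\le cR^{-2}$ the integral equation is a contraction on the ball of radius $2R$ in $X^{\us}$. The stated bounds follow by applying these estimates to the Picard iterates. Uniqueness in all of $X^{\us}$ follows because the norms do not increase when $I$ is shortened. \qed

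\section{Proof of Proposition~\ref{prop:cubic}}\label{sec:cubic}
Below, $\epsilon>0$ is small depending on $s$.

\subsection{The term $R_1$}
We prove the bound in $H^{s_0+\eta}$ with $\eta=\min(1,2s_0)$. Outside the $y$-region we use
$$
\sum_{m-m'=j}\|v_m\|\|v_{m'}\|\les\la j\ra^{-s_0}\|v\|^2_{S^{s_0}}.
$$
Since $\la j\ra^{-1/2-\epsilon}\in\ell^2$, this leads to the kernel $P^{-2}\la k\ra^{s_0+\eta}\la j\ra^{1/2+\epsilon-s_0}\la l\ra^{-s_0}$. It is good, because $p=\frac32+s_0-\eta-\epsilon>\max(\frac12,s_0)$.

In the $y$-region put $f_k=\la k\ra^{s_0}\|v_k\|+[v_k]$. If $\la m\ra,\la m'\ra\ge cP$, the integral is $\les P^{-3s_0}f_mf_{m'}f_l$. Otherwise one of $m,m'$ is small and the other has size $P$. Since $k-m=l-m'$, the phase has size $P^2$, and Lemma~\ref{lem:tech}a) gains $P^{-1}$. Whichever factor carries the modulus of continuity, another factor of frequency $\sim P$ is measured in the supremum norm. So the integral is $\les P^{-1-s_0}f_mf_{m'}f_l$. Altogether this region contributes $\les K^{-s_0-\eta}\|f\|_{\ell^2}^2\sum_l\la y\ra^{-2}f_l$ to $R_1(k)$, which suffices.

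\subsection{Reductions for $R_2$ and $R_3$}
We may lower $s_0$ or $s_1$ as long as the exponent under consideration, $r_0$ or $r_1$, does not change. If $s_0\le\frac12$, replace $s_1$ by $\min(s_1,0)$. If $s_0>\frac12$ and $s_1\ge0$, replace $s_1$ by $\min(s_1,s_0)$ and $s_0$ by $\min(s_0,s_1+1)$. If $s_0>\frac12$ and $s_1<0$, replace $s_0$ by $\min(s_0,1+\theta)$ for $R_2$, and by $\frac12$ for $R_3$. Three cases remain:
\begin{itemize}
\item[A)] $0\le s_0\le\frac12$ and $-\frac12\le s_1\le0$;
\item[B)] $s_0>\frac12$ and $s_1\le s_0\le s_1+1$, with $s_1\ge0$ in the case of $R_3$;
\item[C)] $s_1=-\theta<0$ and $1-\theta<s_0\le1+\theta$, only for $R_2$ and nonresonant $\alpha$.
\end{itemize}

\subsection{Cases A and B}
In Case A let $b=\frac12$ and
$$
f_k=\la k\ra^{s_0}\|v_k\|+\la k\ra^\varsigma[v_k],\qquad g_j=\la j\ra^{s_1}\|w_j\|+\la j\ra^{\varsigma-\frac12}[w_j].
$$
In Case B let $b=1$ and
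$$
f_k=\la k\ra^{s_0}\|v_k\|+\la k\ra^{s_0-1}\|\dot v_k\|,\qquad g_j=\la j\ra^{s_1}\|w_j\|+\la j\ra^{s_1-1}\|\dot w_j\|.
$$
In Case B, \eqref{eq:vw} and \eqref{prod} bound $\dot v$ in $S^{s_1}\subset S^{s_0-1}$ and $\dot w$ in $S^{s_0-1}\subset S^{s_1-1}$. So in both cases the $\ell^2$ norms of $f$ and $g$ are controlled by the right side of \eqref{cubic}.

We apply Lemma~\ref{lem:tech}a) and the inequality $\min(T,|\Psi|^{-1})\le(T+\frac1N)\min(1,\frac N{|\Psi|})$ with $N=P+M$. The integrals in $R_2$ and $R_3$ are bounded, respectively, by constant multiples of
$$
(T+\tfrac1P)\la j\ra^{-s_1}g_j\,D\,g_{l-m}f_m\qquad\text{and}\qquad(T+\tfrac1P)K^{-s_0}f_k\,D\,g_{l-m}f_m,
$$
where
$$
D=\la l-m\ra^{-s_1}M^{-s_0}G,\qquad G=\min\Big(1,\frac{P+M}{|\Psi|}\Big)^b.
$$
In Case A with $M>CP$ we have $|\Psi|\sim M^2$, and the same argument allows the smaller value $G=M^{|s_0+\theta-1/2|-1}$, which we use there. Then $D\les M^{-1/2}\min(1,M^{\theta-s_0})$, and so
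\begin{equation}\label{far}
D\les P^{\theta-s_0}M^{-\frac12}\qquad\text{in Case A, for }M>CP.
\end{equation}

Let $d=|k|-|m|$ and $\nu=\min(M,\la d\ra,\la l-m\ra)$. We claim that
\begin{equation}\label{point}
D\les W\nu^{-\gamma},\qquad W=\Big(\frac PK\Big)^bP^\theta K^{-s_0}\Big(\frac P{\la l\ra}\Big)^{s_1+\theta},
\end{equation}
with $\gamma=\frac12$ in Case A and $\gamma=\min(1,s_0)>\frac12$ in Case B. Indeed, $|\Psi|+P+M\gtrsim(K+M)\la d\ra$, so $G\les(P/K)^b\la d\ra^{-b}$.

If $|m|\ge|k|/2$, then $\la l-m\ra^{-s_1}M^{-s_0}\les P^\theta K^{-s_0}$, unless $M>CP$ and $s_0<\theta$. That exception is covered by \eqref{far}. If $|m|<|k|/2$, then $\la d\ra\sim K$. For $s_1\le0$ we have $s_0\le b$, and hence $M^{-s_0}K^{-b}\les K^{-s_0}M^{-b}$. For $s_1>0$ we use
$$
\la l-m\ra^{-s_1}M^{-s_0}\les\la l\ra^{-s_1}\nu^{-s_0},\qquad K^{-1}\le K^{-s_0}P^{s_1},
$$
which hold since $s_1\le s_0\le s_1+1$. This proves \eqref{point}.

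Define
$$
F(k,l)=\sum_mDg_{l-m}f_m,\qquad h_l=\Big(\sum_mg_{l-m}^2f_m^2\Big)^{\frac12}+\frac{\|f\|_{\ell^2}\|g\|_{\ell^2}}{\la l\ra^{\frac12+\epsilon}},
$$
so that $\|h\|_{\ell^2}\les\|f\|_{\ell^2}\|g\|_{\ell^2}$. The Cauchy--Schwarz inequality gives $F\les Wh_l$ in Case B. In Case A it gives $F\les P^\epsilon Wh_l$: the range $M\le CP$ costs a logarithm, and $\nu\gtrsim P$ in the remaining range. By duality we are led to the kernels
$$
\cK_2=K^{r_0}\la j\ra^{-1-s_1}\la y\ra^{-1}W,\qquad\cK_3=\la j\ra^{r_1}\la y\ra^{-1}K^{-s_0}W,
$$
multiplied by $P^\epsilon$ in Case A. Both have $q_y=1$. Their other exponents are as follows.
$$
\begin{array}{c|cc}
&\cK_2&\cK_3\\ \hline
p&2+s_0+s_1-\theta-r_0&1+2s_0-\theta-r_1\\
p-q_j&1+s_0-\theta-r_0&1+2s_0-\theta\\
p-q_l&2+s_0-2\theta-r_0&1+2s_0-s_1-2\theta-r_1\\
p-q_k&2+s_1-\theta-b&\text{not used}
\end{array}
$$
In both columns $p\ge1$, and the other entries are nonnegative. In Case A they are positive, except for $p-q_j$ in the first column when $s=(\frac12,0)$. So Lemma~\ref{lem:tech}b) leaves only the following three situations.

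\smallskip\noindent
\emph{i) The $y$-region in Case A.} Here $\cK_2,\cK_3\les\la y\ra^{-1}$. We return to \eqref{point} and use
$$
\la y\ra^{-1}\nu^{-\frac12}\le\la y\ra^{-\frac34}\nu^{-\frac34}+\la y\ra^{-\frac32}.
$$
The first term is treated as in Case B. For the second, $\sum_mg_{l-m}f_m\le\|f\|_{\ell^2}\|g\|_{\ell^2}$. For each fixed $y$ the remaining sum over $k$ is bounded by Cauchy--Schwarz, since $j=2k-y$. Then we sum $\la y\ra^{-3/2}$.

\smallskip\noindent
\emph{ii) The $j$-region for $R_2$, when $s=(\frac12,0)$.} Now $\varsigma=\frac12$. If we give up the factor $T+\frac1P$, we may take $G=\la\Psi\ra^{-1/2}$. We have $\la\Psi\ra\sim P^2$ for $|m|<|k|/2$, and we use Lemma~\ref{lem:tech}c) for the other $m$. This gives $\sum_mD^2\les P^{-1}$. Hence $F\les Wh_l$ with no loss.

\smallskip\noindent
\emph{iii) The $k$-region for $R_3$.} In Case B we use only $G\le1$. By \eqref{prod}, $F$ is bounded by an $H^{s_1}$ sequence in $l$. The resulting kernel is $P^{r_1-1-s_1}K^{-s_0}\le K^{-s_0}$, which is good.

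In Case A we have $r_1=2s_0-\theta$. By \eqref{far}, the range $M>CP$ leads to the good kernel $P^{s_0-1+\epsilon}K^{-s_0}$. If $s_0<\frac12$, the range $M\le CP$ contributes $\les P^{\theta+1/2-s_0}h_l$ to $F$, and leads to the good kernel $P^{s_0-1/2}K^{-s_0}$.

If $s_0=\frac12$, then $\varsigma-\frac12=s_1$. Giving up the factor $T+\frac1P$, we may take $G=\la\Psi/(K+M)\ra^{-1/2}$. By Cauchy--Schwarz in $(k,m)$, it suffices to show that
$$
\sup_j\sum_{k,m}K^{-1}M^{-1}G^2<\infty.
$$
For fixed $j$ we have $\Psi=(\alpha k^2-\sigma'k)-(\alpha m^2-\sigma'm)+\text{const}$. In the block $K+M\sim2^i$, with $i$ large, fix the smaller variable. As the larger one varies, consecutive values of $\Psi$ differ by $\sim2^i$, so $\sum G^2\les i$. The block therefore contributes $\les i^22^{-i}$, which is summable.

\smallskip
This proves \eqref{cubic} in Cases A and B. It also proves \eqref{edge2}, and \eqref{edge1} for $s_0\le\frac12$. In those cases $\varsigma=0$, the factor $T+\frac1P$ has been kept, and the bounds for $R_2$ and $R_3$ are $\|g\|_{\ell^2}^2\|f\|_{\ell^2}$ and $\|f\|_{\ell^2}^2\|g\|_{\ell^2}$.

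\subsection{Case C}\label{sec:caseC}
Let $V=\|v\|_{S^{s_0}}$. In this subsection the implicit constants are polynomials in $\|z\|_{S^{(1-\theta,-\theta)}}$. By \eqref{eq:vw} and Lemma~\ref{lem:tech}b),
\begin{equation}\label{wdot}
\|\dot w\|_{S^{-\theta-1/4}}\les1,\qquad\|\dot v\|_{S^{-\theta}}\les V.
\end{equation}
Write $v_m=v'_m+e^{i\alpha m^2t}u''_m$, where $u''_0=0$ and
$$
e^{i\alpha m^2t}u''_m=-\sum_\sigma\sum_{|m'|\le|m|/4}\frac{e^{it\Phi_\sigma(m,m')}}{\Phi_\sigma(m,m')}w^\sigma_{m-m'}v_{m'},\qquad m\ne0.
$$
We claim that
\begin{equation}\label{split}
\|v'\|_{S^{s_0}}+\|\dot v'\|_{S^{s_0-1}}+\|u''\|_{S^{3/2}}+\|\dot u''\|_{S^{s_0-1}}\les V.
\end{equation}
In the sum, $|\Phi_\sigma|\sim M^2$ and $|\Phi_\sigma-\alpha m^2|\les M+|m'|^2$. Moreover,
$$
\sum_{m'}\|v_{m'}\|\les V,\qquad\sum_{|m'|\le M}\big((M+|m'|^2)\|v_{m'}\|+\|\dot v_{m'}\|\big)\les M^{\frac52-s_0}V.
$$
Young's inequality on dyadic blocks bounds $u''$ in $S^{2-\theta}$, and every term of $\dot u''$ in $S^{s_0-1/2-\theta}$. Apart from terms of the latter kind, $\dot v'_m$ contains only the interactions with $|m'|>|m|/4$. Their kernel is $\les M^{s_0-1}(M+\la m'\ra)^{\theta-s_0}$. It is good, because $p=1-\theta\ge\frac12$ and $1-s_0<\frac12$. This proves \eqref{split}.

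We divide $R_2$ into three parts.

\smallskip\noindent
\emph{C1) $P\ge cK^2$.} We bound the integral by $T$ times the supremum. By \eqref{prod}, the sequence $\sum_m\|w_{l-m}\|\|v_m\|$ has $H^{-\theta}$ norm $\les\|v\|_{S^\gamma}$, for any $\gamma>\frac12$. Apart from finitely many pairs we are in the $k$-region, and the kernel is $\les K^{2-\theta}P^{2\theta-2}$. The sum of its squares over $K^2\les P$ is $\les P^{3\theta-3/2}\le1$. So this part has norm $\les T\|v\|_{S^\gamma}$.

\smallskip\noindent
\emph{C2) $P<cK^2$, and the terms $v'_m$ with $|m|\ge|k|/2$.} By \eqref{wdot} and \eqref{split}, the argument of Case B applies with $v'$ in place of $v$. It gives $D\les W\la d\ra^{-1}$ with $b=1$. The entries of the table show that $\cK_2$ is still good, and we keep the factor $T+\frac1P$.

\smallskip\noindent
\emph{C3) $P<cK^2$, and the remaining terms.} For $v'_m$ with $|m|<|k|/2$ we have $|\Psi|\sim K^2$. For $u''_m$ the phase is $\Psi+\alpha m^2$, which has size $K^2$ unless $M\ge cK^2$. Normalize $f$ and $g$ by means of \eqref{wdot} and \eqref{split}. Lemma~\ref{lem:tech}a) then replaces the factor $(T+\frac1P)M^{-s_0}G$ by
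$$
M^{-s_0}\frac{M+P^{1/4}}{K^2}\qquad\text{and}\qquad M^{-\frac32}\min\Big(1,\frac{M^{5/2-s_0}+P^{1/4}}{K^2}\Big),
$$
respectively. Both are $\les\frac PKK^{-s_0-1/8}M^{-\gamma}$ with $\gamma=\min(s_0,\frac58)$. For the first we use $M\le K$ and $s_0\le\frac32$. For the second we use
$$
\min(1,x)\le x^{\frac{s_0}2+\frac1{16}},\qquad(\tfrac52-s_0)(\tfrac{s_0}2+\tfrac1{16})<\tfrac78.
$$
By \eqref{prod}, the sum over $m$ is at most $K^{-1/8}W$ times a sequence in $l$ of $\ell^2$ norm $\les V$. We conclude with the kernel $\cK_2$.

\smallskip
Each part is linear in $V$ and carries a factor $\les\varepsilon_k$. This completes the proof of \eqref{cubic} and \eqref{edge1}. \qed

\section{Proof of Proposition~\ref{prop:growth}}\label{sec:growth}
\subsection{The case $s_0\le\frac12$}
Write $\gamma=s_0$, so that $\gamma=\frac12$ in the resonant case. Let $A\ge1+\|z(0)\|_{\cH^s}$. For a large parameter $\kappa$ put $\Lambda=\kappa^{1-\gamma}$. Let $\vartheta(j)=\min(1,\kappa/|j|)$ in the nonresonant case and $\vartheta=1$ in the resonant case. Define
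$$
\cE_0=\sum_k\min(k^2,\Lambda^2|k|^{2\gamma})|u_k|^2+\sum_{\sigma,j}\vartheta(j)|n_j^\sigma|^2.
$$
Then $\cE_0(0)\les A^2\Lambda^2$ and $\|z\|_{\cH^s}\les A+\cE_0^{1/2}$. We assume that $\cE_0\le C_0A^2\Lambda^2$ on $[0,t]$, with $C_0$ large, and we improve this bound. From now on the implicit constants may depend on $C_0$ and $A$. For $P\ge1$ and $Q=\max(P,\kappa)$, the assumption and the conservation of mass give
\begin{equation}\label{boot}
\begin{gathered}
\|u\|_{\ell^2(\la k\ra\gtrsim P)}\les Q^{1-\gamma}/P,\qquad\|u\|_{\ell^1(|k|\les Q)}\les Q^{\frac{1-\gamma}2},\\
\|n^\sigma\|_{\ell^2(|j|\les Q)}\les\Lambda\,\vartheta(Q)^{-\frac12}.
\end{gathered}
\end{equation}

\smallskip\noindent
\emph{The modified energy.} For $\lambda\in\{\kappa,2\kappa,4\kappa,\dots\}$ let $\chi_\lambda$ be the Fourier multiplier $\lambda^2/(\lambda^2+k^2)$. With $L=-\alpha\partial_x^2+n$ put
$$
\phi_\lambda=\alpha\lambda^2(L+\alpha\lambda^2)^{-1}u=\chi_\lambda u+\psi_\lambda,\qquad\psi_\lambda=-\frac{\chi_\lambda(n\phi_\lambda)}{\alpha\lambda^2}.
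$$
Let $\|f\|_{(q)}$ and $|f|_{(q)}$ be the $\ell^2$ and $\ell^1$ norms of $\la k/\lambda\ra^qf_k$. Then $\|fg\|_{(q)}\les\|f\|_{(q)}|g|_{(|q|)}$ and $|f|_{(q)}\les\lambda^{1/2}\|f\|_{(q+1)}$. With $\Lambda_\lambda=\Lambda(\lambda/\kappa)^{1/2}\le\lambda$ we have
$$
\|n\|_{(-\frac12)}+\lambda^{-1}\|n_t\|_{(-\frac32)}\les\Lambda_\lambda,\qquad|\chi_\lambda u|_{(\frac32)}\les\lambda^{\frac{1-\gamma}2}.
$$
The map $f\mapsto\lambda^{-2}\chi_\lambda(nf)$ has norm $\les\lambda^{-3/2}\Lambda_\lambda\le\kappa^{-1/2}$ with respect to $\|\cdot\|_{(3/2)}$. So the resolvent exists for large $\kappa$, and a Neumann series gives
\begin{equation}\label{psi}
\|\psi_\lambda\|_{(\frac32)}\les\lambda^{-2}\Lambda_\lambda\lambda^{\frac{1-\gamma}2},\qquad|\psi_\lambda|_{(\frac12)}+|\phi_\lambda|_{(\frac12)}\les\lambda^{\frac{1-\gamma}2}.
\end{equation}
Consider
$$
e_\lambda=\alpha\lambda^2\la u-\phi_\lambda,u\ra=\alpha\sum_kk^2\chi_\lambda(k)|u_k|^2+\la n\phi_\lambda,\chi_\lambda u\ra.
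$$
The last term is $O(\Lambda_\lambda\lambda^{(1-\gamma)/2})$. Since $iu_t=Lu$ and $L$ commutes with its resolvent, only the time derivative of the resolvent contributes to $\dot e_\lambda$. Thus
$$
\dot e_\lambda=\la n_t,|\phi_\lambda|^2\ra=\la n_t,|\chi_\lambda u|^2\ra+O(\Lambda_\lambda^2\lambda^{-\gamma}).
$$
Here we used \eqref{psi} and
$$
\big\||\phi_\lambda|^2-|\chi_\lambda u|^2\big\|_{(\frac32)}\les\|\psi_\lambda\|_{(\frac32)}\big(|\chi_\lambda u|_{(\frac32)}+|\psi_\lambda|_{(0)}\big).
$$
Let $c_\lambda$ be proportional to $(\kappa/\lambda)^{2-2\gamma}$, with $\sum c_\lambda=1$, and define
$$
\cE=\sum_\lambda c_\lambda e_\lambda+\sum_{\sigma,j}\vartheta(j)|n_j^\sigma|^2.
$$
Up to an error $O(\Lambda^{3/2})$, this is comparable to $\cE_0$, with constants depending only on $\alpha$ and $\gamma$. By \eqref{eq:zak1}, the derivative of the wave part is $-\la\vartheta n_t,|u|^2\ra$. Since $(n_t)_j=-ij\sum_\sigma\sigma n_j^\sigma$, we obtain
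\begin{equation}\label{flux}
\dot\cE=-i\sum_{\sigma,k,l}\sigma j\,\Delta(k,l)\,e^{it\Phi_\sigma(k,l)}w_j^\sigma v_l\ol{v_k}+O(\Lambda^2\kappa^{-\gamma}),
\end{equation}
where $\Delta(k,l)=\sum_\lambda c_\lambda\chi_\lambda(k)\chi_\lambda(l)-\vartheta(j)$. The sum over $\lambda$ is $1+O(P^2/\kappa^2)$ for $P\le\kappa$, and it is $O((\kappa/P)^{2-2\gamma})$ for $P\ge\kappa$. Therefore
$$
|\Delta(k,l)|\les\vartheta(j)(P/Q)^2.
$$

\smallskip\noindent
\emph{The increment.} The resonant terms of \eqref{flux}, if there are any, are $\les\Lambda\cdot\Lambda^2/\kappa=\Lambda^2\kappa^{-1/2}$. We integrate the other terms over $[0,t]$ and differentiate by parts. The new multiplier is bounded by
$$
\mu=\vartheta(j)(P/Q)^2\la y\ra^{-1}.
$$
The boundary terms are $O(\Lambda)$, because $\la y\ra^{-1}$ is a good kernel. We estimate the remaining terms on a dyadic block of values of $P$.

Suppose that the derivative falls on $w_j$. By \eqref{boot}, $\vartheta(j)|\dot w_j|\les\Lambda(Q/\kappa)^\gamma$. The sum of $(P/Q)^2\la y\ra^{-1}|u_k||u_l|$ over the block is $\les Q^{-2\gamma}\log Q$ in the $y$-region, and $\les Q^{-3\gamma/2}$ elsewhere. So this term is $\les\Lambda Q^{-\gamma/2}$ at each time.

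Suppose that the derivative falls on $v_l$; the case of $\ol{v_k}$ is symmetric. Let $\Gamma_l=\sum_k\mu|w_j||v_k|$, summed over the block. Write $\Gamma=\Gamma'+\Gamma''$, where $\Gamma'$ comes from the $y$-region. Then
$$
\|\Gamma'\|_{\ell^1}\les\Lambda\vartheta(Q)^{\frac12}Q^{-\gamma}\log Q,\qquad
\|\Gamma''\|_{\ell^2}\les\Lambda\vartheta(Q)^{\frac12}Q^{-\frac12}\log Q.
$$
The first bound is Cauchy--Schwarz for fixed $y$. The second is Young's inequality, with $\mu\les\vartheta(j)/Q$ and $\sum_{|j|\les Q}\vartheta(j)\les Q\vartheta(Q)\log Q$. On $|l|\les Q$, the sequence $\sum_{|m|\le CQ}|w_{l-m}||v_m|$ has $\ell^\infty$ norm $\les\Lambda\vartheta(Q)^{-1/2}$ and $\ell^2$ norm $\les\Lambda\vartheta(Q)^{-1/2}Q^{(1-\gamma)/2}$. Hence the part $|m|\le CQ$ of $\dot v_l$ contributes $\les\Lambda^2Q^{-\gamma/2}\log Q$ at each time.

For $|m|>CQ$ the phase satisfies $|\Psi|\sim m^2$. Cut $[0,t]$ into intervals $I$ of length $T\sim\Lambda^{-2}$, on which Proposition~\ref{prop:local} applies. It gives $\sum\|v_k\|_I^2\les1$ and $\sum\vartheta(j)\|w_j\|_I^2\les\Lambda^2$. In the nonresonant case the second bound uses \eqref{wavestep} and $\kappa T\les1$. By Lemma~\ref{lem:tech}a), each integral over $I$, or over a part of $I$, is $\les T\Lambda/|m|$ times the product of the four norms $\|\cdot\|_I$. If $\Gamma$ is formed with these norms, the argument above still gives $\|\Gamma\|_{\ell^1}\les\Lambda\vartheta(Q)^{1/2}\log Q$. Also,
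$$
\sum_{|m|>CQ}|m|^{-1}\|w_{l-m}\|_I\|v_m\|_I\les\Lambda Q^{-1}\vartheta(Q)^{-\frac12}.
$$
So each $I$ contributes $\les T\Lambda^3Q^{-1}\log Q\le T\Lambda^2Q^{-\gamma}\log Q$.

Summing over the dyadic blocks, we find
$$
|\cE(t)-\cE(0)|\les\la t\ra\Lambda^2\kappa^{-\gamma/3}.
$$
Given $t_*$, take $\kappa=C(A)\la t_*\ra^{3/\gamma}$. For $t\le t_*$ we get $\cE_0(t)\le\frac12C_0A^2\Lambda^2$. By continuity and Proposition~\ref{prop:local}, the solution exists on $[0,t_*]$, and $\|z(t)\|_{\cH^s}\les\kappa$ there.

\subsection{The case $s_0>\frac12$}
We now know that the $\cH^{s^*}$ norm grows polynomially. It remains to bound $v$ in $H^{s_0}$. In both cases below we write
$$
v=\zeta+F,\qquad i\dot\zeta=Hv,\qquad\zeta(0)=u_0,
$$
for a suitable linear operator $H=H(t)$. Then
\begin{equation}\label{zeta}
\tfrac12\tfrac d{dt}\|\zeta\|_{H^{s_0}}^2=\operatorname{Im}\la H\zeta,\zeta\ra_{H^{s_0}}+\operatorname{Im}\la HF,\zeta\ra_{H^{s_0}}.
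\end{equation}

\smallskip\noindent
\emph{Resonant $\alpha$.} Let $(Hv)_k=\sum_{\alpha y=\sigma}w^\sigma_jv_l$. This operator is Hermitian, and it only connects frequencies with $\big||k|-|l|\big|\le\frac1\alpha$. Hence \eqref{zeta} gives
$$
\tfrac d{dt}\|\zeta\|_{H^{s_0}}\les\|w\|_{H^0}\big(\|\zeta\|_{H^{s_0-1}}+\|F\|_{H^{s_0}}\big).
$$
Suppose that the proposition holds at $(\max(s_0-1,\frac12),0)$. On each time step the increment of $F$ is bounded by $B_1+R_1+R_2$. So $\|F\|_{H^{s_0}}$ grows polynomially, by Step 1 of Section~\ref{sec:main}. The same is then true of $\|\zeta\|_{H^{s_0-1}}$, and hence of $\|v\|_{H^{s_0}}$. Two rounds cover $s_0\le2$.

\smallskip\noindent
\emph{Nonresonant $\alpha$.} Fix $t_*$, and let $Z=C(A)\la t_*\ra^C$ bound $2+\|z\|_{\cH^{s^*}}$ on $[0,t_*]$. Cut this interval into at most $Z^C$ steps as in \eqref{local}, and let $V$ be the largest $S^{s_0}$ norm of $v$ on a step. For a large $Y$ let
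$$
\cD=\{(k,l,m):|k+l|\le Y,\ |l+m|\le Y,\ |l|\ge Y^8\},
$$
$$
(Hv)_k=\sum_{\sigma,\sigma'}\ \sum_{(k,l,m)\in\cD}\frac{e^{it\Psi}}{\Phi_\sigma(k,l)}w^\sigma_jw^{\sigma'}_{l-m}v_m.
$$
On each step the increment of $F$ is bounded by $B_1+R_1+R_2'$, where $R_2'$ is $R_2$ without the triples in $\cD$. We claim that on each step
\begin{equation}\label{Fbound}
\|F\|_{S^{s_0}}\le E:=Z^C(Y^{-\frac14}V+Y^C).
\end{equation}
It suffices to prove this for the increments. For $B_1$ use \eqref{B1int}. For $R_1$, and for the part $|k|\le2Y^8$ of $R_2'$, use \eqref{cubic} at $(\frac12,-\frac12)$. For $|k|>2Y^8$ we follow Section~\ref{sec:caseC}. Part C1) is handled by interpolation, with $\frac12<\gamma<s_0$. Part C3) has the factor $K^{-1/8}$. In part C2), the kernel $K^{1/4}\cK_2$ is still good outside the $y$-region, by the table. In the $y$-region the full kernel is
$$
\les\la y\ra^{-1}\la d\ra^{-1}\min\big(1,\la l-m\ra/P\big)^{\frac12}.
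$$
Outside $\cD$ we have $|y|>Y/2$, or $|d|>Y/2$, or $|l-m|\le Y$. So this kernel is $\les Y^{-1/4}\la y\ra^{-3/4}\la d\ra^{-3/4}$, and \eqref{Fbound} follows.

Applying Cauchy--Schwarz in $m$, and then in $k$ for fixed $y$, we see that $H$ has norm $\les Z^2\log Y$ on $S^{s_0}$. In particular $\|\dot\zeta\|_{S^{s_0}}\les Z^2V\log Y$. In the first term on the right of \eqref{zeta} we exchange $(k,\sigma)$ with $(m,\sigma')$. Since $\Psi=\Phi_\sigma(k,l)-\Phi_{\sigma'}(m,l)$, this term becomes a sum over $\cD$ of $e^{it\Psi}w_j^\sigma w_{l-m}^{\sigma'}\zeta_m\ol{\zeta_k}$ with the multiplier
$$
\frac1{2i}\Big(\frac{K^{2s_0}}{\Phi_\sigma(k,l)}-\frac{M^{2s_0}}{\Phi_{\sigma'}(m,l)}\Big)=O\big(P^{2s_0-2}(Y+|\Psi|)\big).
$$
By Lemma~\ref{lem:tech}a), \eqref{wdot} and the bound on $\dot\zeta$, integration over a step gains the factor $\min(1,P^{1/4}/|\Psi|)$. After removing the weights, each term therefore has a coefficient $\les P^{-3/4}\le Y^{-6}$. There are $O(Y^2)$ values of $(k+l,l+m)$. Integrating \eqref{zeta}, we obtain
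$$
\sup_{t\le t_*}\|\zeta\|^2_{H^{s_0}}\le\|u_0\|_{H^{s_0}}^2+Z^C\big(Y^{-4}(V+E)^2+E(V+E)\log Y\big).
$$
By \eqref{absorb}, $V\le2\sup\|\zeta\|_{H^{s_0}}+2E+Z^C$. If $Y$ is a large enough power of $Z$, the multiples of $V$ can be absorbed, and $V\les\|u_0\|_{H^{s_0}}+Y^C$. \qed

\section{Proof of Theorem~\ref{thm:opt}}
\subsection{Parts a) and b)}
We test the Taylor coefficients of the flow on trigonometric polynomials, a method that goes back to \cite{bkdv}. See \cite{k1} for its use for the Zakharov system. We may assume that $T$ is small. Let $z^{(2)}$ and $z^{(3)}$ be the quadratic and cubic terms of the Picard expansion of \eqref{eq:vw}. We say that a family of data, bounded in $\cH^s$ and indexed by $N\to\infty$, \emph{exhibits} $r$ for $v$ if some Fourier coefficient of $v^{(2)}$ or $v^{(3)}$, of frequency $\sim N$, has supremum $\gtrsim N^{-r}$ on $[0,T]$. We use the same term for $w^+$.

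First take $u_0=c_1e^{ilx}$, $n_0^+=2c_2\cos jx$ and $n_0^-=0$, with $c_1=\la l\ra^{-s_0}$ and $c_2=\la j\ra^{-s_1}$. Write $\Phi^\pm=\Phi_+(l\pm j,l)$. Then $w^{(2)}=0$ and
$$
v^{(2)}_{l\pm j}=-ic_1c_2\int_0^te^{i\tau\Phi^\pm}d\tau.
$$
So $(l,j)=(N,1)$ and $(0,N)$ exhibit $s_0+1$ and $s_1+2$ for $v$. For resonant $\alpha$, the choice $(-N,2N+\frac1\alpha)$ exhibits $s_0+s_1$. If $\Phi^\pm\ne0$, one more integration gives
$$
v_l^{(3)}=c_1c_2^2\big(it\Sigma+O(\Sigma')\big),\qquad w_j^{+(3)}=\tfrac j2c_1^2c_2\big(it\Sigma+O(\Sigma')\big),
$$
where
$$
\Sigma=\frac1{\Phi^+}+\frac1{\Phi^-}=\frac{2\alpha}{\alpha^2j^2-(2\alpha l-1)^2},\qquad\Sigma'=\frac1{(\Phi^+)^2}+\frac1{(\Phi^-)^2}.
$$
For $(l,j)=(0,N)$ we have $\Sigma\sim N^{-2}$ and $\Sigma'\sim N^{-4}$. This exhibits $s_1+1$ for $w^+$. For $(l,j)=(N,2N)$ we have $\Sigma\sim N^{-1}$ and $\Sigma'\sim N^{-2}$. This exhibits $s_0+1+2s_1$ for $v$ and $s_1+2s_0$ for $w^+$.

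Next take $u_0=\la k\ra^{-s_0}e^{ikx}+\la l\ra^{-s_0}e^{ilx}$ and $n_0^\pm=0$. Then
$$
\|w^{+(2)}_{k-l}\|\sim\frac{|k-l|\la k\ra^{-s_0}\la l\ra^{-s_0}}{\la\Phi_+(k,l)\ra}.
$$
So $(k,l)=(N,0)$ and $(N,-N)$ exhibit $s_0+1$ and $2s_0$ for $w^+$. For resonant $\alpha$, the choice $(N+\frac1\alpha,-N)$ exhibits $2s_0-1$. For $(N,-N)$ we have $\Phi_\sigma=-2\sigma N$, and
$$
v_N^{(3)}=-\la N\ra^{-3s_0}\sum_\sigma\sigma N\int_0^t\!\!\int_0^\tau e^{-2i\sigma N(\tau-\tau')}d\tau'd\tau=\la N\ra^{-3s_0}\big(it+O(N^{-1})\big).
$$
This exhibits $3s_0$ for $v$.

Thus for every $s\in\R^2$, the number $s_0+a_0$ is exhibited for $v$, and $s_1+a_1$ is exhibited for $w^+$. If $a_0<0$ or $a_1<0$, the second or third derivative of the flow at the origin is unbounded on $\cH^s$. This proves b).

Now let $s\in\Omega_\alpha$ and $r=s_0+a_0$. By Step 2 of Section~\ref{sec:main}, the map $\mathcal F:z(0)\mapsto\wt v\in S^r$ is analytic near the origin. We have found $q\in\{2,3\}$, bounded data $\psi_N$, and uniformly bounded real functionals $\ell_N$ on $S^r$ such that $\ell_N\big(\mathcal F^{(q)}(0)[\psi_N,\dots,\psi_N]\big)\ge2$. Each $\ell_N$ involves one time and one frequency $\sim N$. By continuity of $\mathcal F^{(q)}$, the lower bound $1$ holds at every point $\phi$ of an open ball $\mathcal B$ about the origin. For $\phi\in\mathcal B$ and small $\eta>0$, the $q$-th difference of $\ell_N\mathcal F$ at $\phi$ with step $\eta\psi_N$ is therefore at least $\eta^q$. Hence one of the data $\phi+i'\eta\psi_N$, $i'=0,\dots,q$, satisfies
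$$
\sup_t\|\wt v(t)\|_{H^{r+\epsilon}}\gtrsim\eta^qN^\epsilon.
$$
It follows that for each $p\in\N$ the set of data in $\mathcal B$ with $\sup_t\|\wt v(t)\|_{H^{r+1/p}}\le p$ has empty interior. It is closed by Fatou's lemma. The same argument applies to $w^+$, and Baire's theorem gives a).

\subsection{Part c)}
Let $\alpha=2$, $j_+=2N+1$, $j_-=2N$ and $\eta=N^{-s_1-1/2}$. We construct an approximate solution with finitely many modes. Put $v_N=v_{N+1}=1$ and $w^\sigma_{j_\sigma}=\ol{w^\sigma_{-j_\sigma}}=N^{-s_1}p_\sigma(t)$. For $l$ near $-N$ let
$$
\ol{v_l}=\sum_{\substack{m\in\{N,N+1\},\ \sigma'\\ m-j_{\sigma'}=l}}\frac{e^{it\Phi_{\sigma'}(m,l)}}{\Phi_{\sigma'}(m,l)}w^{\sigma'}_{j_{\sigma'}}.
$$
For $k\in\{N,N+1\}$, the product $v_k\ol{v_l}$ contributes to $i\dot w^\sigma_{k-l}$ the terms
$$
\Big(\frac{\sigma}{2(2(m+l)-\sigma')}+O(N^{-1})\Big)e^{it(\Phi_{\sigma'}(m,l)-\Phi_\sigma(k,l))}w^{\sigma'}_{j_{\sigma'}}.
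$$
The phase is $2N(2(m-k)-\sigma'+\sigma)+O(1)$. It has size $N$, unless $(k,\sigma)=(m,\sigma')$ or $m-k=\sigma'=-\sigma$. Keeping only these exceptional terms leads to the system
$$
i\dot p_+=\tfrac12\big(1-\tfrac13\big)p_++\tfrac12e^{-it}p_-,\qquad
i\dot p_-=-\tfrac12\big(1+\tfrac15\big)p_--\tfrac12e^{it}p_+.
$$
The vector $\mathbf p=(p_+,e^{-it}p_-)$ then solves
$$
i\dot{\mathbf p}=\begin{pmatrix}1/3&1/2\\-1/2&2/5\end{pmatrix}\mathbf p.
$$
The eigenvalues are $\frac{11}{30}\pm i\sqrt{\frac14-\frac1{900}}$. We choose a solution with $|\mathbf p(0)|=1$ and $|\mathbf p(t)|\ge e^{t/3}$. The initial data are then bounded in $\cH^s$, uniformly in $N$.

Fix $t$. We measure the errors in the integral form of \eqref{eq:vw} in $X^{(0,-1/2)}$, on subintervals of $[0,t]$, with constants depending on $t$. In this norm the modes $w$ and $v_l$ are $O(\eta)$. By \eqref{bil}, their interactions with each other are $O(\eta^2)$. By \eqref{single}, the interaction of $v_N$ with $v_{N+1}$ is $O(N^{-1/2})$. The other errors are the Schr\"odinger terms of frequency near $3N$, the terms of $\dot v_l$ containing $\dot w$, and the wave terms discarded above. They are $O(\eta N^{-1/2})$, by \eqref{single} for the oscillating ones and directly for those with coefficient $O(N^{-1})$.

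The approximate solution has norm $O(1)$. Applying \eqref{bil} on successive short intervals, we find that the exact solution with the same data differs from it on $[0,t]$ by $O(N^{-1/2}+\eta^2)$ in $\cH^{(0,-1/2)}$. Since $-\frac12<s_1<0$, this is $o(\eta)$ as $N\to\infty$. So the exact solution has $w^\sigma_{j_\sigma}(t)=N^{-s_1}(p_\sigma(t)+o(1))$. For large $N$ its $\cH^s$ norm at time $t$ is therefore at least $ce^{t/3}$. \qed

\section{Appendix}
This appendix contains the proof of Lemma~\ref{lem:tech}. For part a), cut $J$ into periods of $e^{it\Psi}$ and one shorter interval. The shorter interval gives the first term. On a full period we may subtract from $\varphi$ its value at the left endpoint, and this gives the second term.

For part b), consider a block $P\sim2^i$ in one region. At least two of $\la k\ra,\la l\ra,\la j\ra$ have size $2^i$. Suppose that $\la k\ra$ is one of them; the other cases are the same. For fixed $k$ the small variable determines $l$, so $\sum_l\cK^2\les1$. By Cauchy--Schwarz the block contributes
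$$
\les\sum_k|f_k|\Big(\sum_l|g_j|^2|h_l|^2\Big)^{\frac12}\le\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2},
$$
where two of the three sequences are restricted to frequencies $\sim2^i$. We sum in $i$ by Cauchy--Schwarz once more. For the monomial kernel the hypothesis reads $P^{2q_e-2p}\sum_{|e|\le P}\la e\ra^{-2q_e}\les1$, which holds under the stated conditions.

Part c) is taken from \cite{et}. If $x_1,x_2$ are the real parts of the roots, then $|\alpha m^2+c_1m+c_2|\ge\alpha\min_i|m-x_i|^2$, and the bound follows.

\end{document}
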